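\documentclass[preprint,12pt,3p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\O{\mathcal{O}}
\def\V{\mathcal{V}}
\def\K{\mathcal{K}}
\def\FF{\mathbb{F}}
\def\Ind{{\rm Ind}}
\def\Aut{{\rm Aut}}
\def\Hom{{\rm Hom}}
\def\End{{\rm End}}
\def\PSL{{\rm PSL}}
\def\PGL{{\rm PGL}}

\begin{document}
\begin{frontmatter}
\title{Non-local derived equivalences and functorial equivalences of blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Splendid equivalences, and equivalences with endopermutation source, induce equivalences between blocks of centralisers. We show that a general derived equivalence need not do so, even over a $2$-adic ring. For an infinite family of groups beginning with $S_6$, we construct a derived self-equivalence of the principal $2$-block which fixes every character and is compatible with no derived equivalence on the centraliser of a certain involution. We also classify split extensions of abelian $p$-groups by $p'$-groups of automorphisms up to functorial equivalence. It follows that, at every prime, functorially equivalent blocks can have non-isomorphic fusion systems. This answers a question of Boltje, Bouc and Y{\i}lmaz.
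\end{abstract}
\end{frontmatter}

\section{Introduction}\label{s1}

Fix a prime $p$ and a complete discrete valuation ring $\O$ of characteristic $0$ whose residue field $k$ is algebraically closed of characteristic $p$. The field of fractions $K$ of $\O$ is assumed to split all groups considered. A bar denotes reduction from $\O$ to $k$, and $B_0(\O G)$ and $B_0(kG)$ denote principal blocks. Derived equivalences are understood to be given by two-sided tilting complexes.

We recall two results which pass from a group to its local subgroups, stated for principal blocks.

\begin{theorem}\label{known}
Let $G$ and $H$ be finite groups with a common Sylow $p$-subgroup $P$ on which they induce the same fusion system, and let $1\neq Q\leq P$.
\begin{enumerate}[\rm (a)]
\item {\rm (\cite[Theorem 4.1]{Ri96})} The Brauer construction at $\Delta Q$ turns a splendid Rickard complex for $B_0(kG)$ and $B_0(kH)$ into a Rickard complex for $B_0(kC_G(Q))$ and $B_0(kC_H(Q))$.
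\item {\rm (\cite[Theorem 1.2]{Huang}, cf.\ \cite[7.7.4]{Puig})} If an indecomposable bimodule with vertex $\Delta P$ and endopermutation source induces a stable equivalence of Morita type between $B_0(kG)$ and $B_0(kH)$, then its slashed module at $\Delta Q$ induces a Morita equivalence between $B_0(kC_G(Q))$ and $B_0(kC_H(Q))$.
\end{enumerate}
\end{theorem}

Biland \cite{Biland} proposed his slash functors as a means of localising derived equivalences which are not splendid, and Huang's theorem (b) carries this out for a single bimodule. The underlying question is whether a hypothesis on the equivalence is needed at all: does every derived equivalence of blocks induce derived equivalences between blocks of centralisers? Our first aim is to show that it does not.

To exclude every construction of local equivalences, we ask for very little compatibility. Let $\V_G$ be the cohomology variety of $G$ over $k$, and let $\V_{G,E}$ be the image in $\V_G$ of the variety of an elementary abelian $p$-subgroup $E$. An object $U$ of $D^b(kG)$ has {\it full support on $E$} if its support variety contains $\V_{G,E}$. A derived equivalence $F:D^b(B_0(kH))\to D^b(B_0(kG))$ induces an isomorphism $f:\V_H\to\V_G$ (see \S\ref{dv}). For a $p$-permutation module $U$, we write $U(v)$ for the Brauer quotient at $\langle v\rangle$.

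\begin{definition}\label{local}
{\rm The equivalence $F$ is {\it local} at an element $v\in H$ of order $p$ if there are an element $u\in G$ of order $p$ with $f(\V_{H,\langle v\rangle})=\V_{G,\langle u\rangle}$ and a derived equivalence
$$\Phi:D^b(B_0(kC_H(v)))\to D^b(B_0(kC_G(u)))$$
with the following property. For every $p$-permutation $B_0(kH)$-module $U$ and every maximal elementary abelian $p$-subgroup $E$ of $G$ containing $u$, the object $F(U)$ has full support on $E$ if and only if $\Phi(U(v))$ has.}
\end{definition}

Splendid equivalences and Morita equivalences with endopermutation source are local, with $\Phi$ given by Theorem \ref{known}; see Proposition \ref{diag} and Remark \ref{rem}.

\begin{theorem}\label{main}
Let $p=2$, let $q$ be an odd prime power, let $\sigma$ be the field automorphism of order $2$ of $\PSL_2(q^2)$, and put $G=\PSL_2(q^2)\rtimes\langle\sigma\rangle$. There is a two-sided tilting complex $X$ of $B_0(\O G)$-bimodules with the following properties, where $F$ is the self-equivalence of $D^b(B_0(kG))$ given by $\bar X$.
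\begin{enumerate}[\rm (a)]
\item $X$ induces the identity on the centre of $B_0(\O G)$ and on its group of generalised characters.
\item The automorphism $f$ of $\V_G$ induced by $F$ stabilises $\V_{G,\langle t\rangle}$ for every involution $t$, and interchanges the two irreducible components of $\V_G$.
\item $F$ is not local at $\sigma$.
\end{enumerate}
\end{theorem}

For $q=3$ the group is $S_6$, and $\sigma$ may be taken to be a transposition. The defect groups in this family have unbounded order. Over $k$ alone, the line $\V_{G,\langle t\rangle}$ can be moved for trivial reasons, for instance by an automorphism of $k(C_2\times C_2)$. In Theorem \ref{main} the equivalence is defined over $\O$, all these lines are fixed, and locality still fails.

A subgroup of $G\times H$ is {\it twisted diagonal} if it meets $G\times1$ and $1\times H$ trivially. The terms of a splendid complex, or of a basic Rickard complex in the sense of \cite{Puig}, have twisted diagonal vertices. The complex $X$ has no model of this kind, whatever sources are allowed.

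\begin{corollary}\label{coro1}
In the notation of Theorem \ref{main}, the following hold.
\begin{enumerate}[\rm (a)]
\item There is a Klein four subgroup $R$ of $G$ such that $f(\V_{G,R})$ is not of the form $\V_{G,R'}$ for any elementary abelian subgroup $R'$.
\item In the derived category of bimodules, $\bar X$ is not isomorphic to any bounded complex whose terms are sums of indecomposable bimodules with twisted diagonal vertices.
\end{enumerate}
\end{corollary}

Our second aim concerns functorial equivalences in the sense of Bouc and Y{\i}lmaz \cite{BY}, over an algebraically closed field $\FF$ of characteristic $0$. From Theorem \ref{known} (b), Huang deduced that a Morita equivalence with endopermutation source yields a functorial equivalence \cite[Corollary 1.3]{Huang}. A functorial equivalence determines the defect group \cite[Theorem 10.5]{BY}, but need not come with a perfect isometry \cite{Yilmaz}. Boltje, Bouc and Y{\i}lmaz \cite{BBY} proved that it determines the fusion system of a tame block, and recorded the general case as an open question. The next theorem leads to a negative answer.

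\begin{theorem}\label{main2}
Let $p$ be any prime, $P$ a finite abelian $p$-group, and $E_1$, $E_2$ two $p'$-subgroups of $\Aut(P)$. The blocks $k(P\rtimes E_1)$ and $k(P\rtimes E_2)$ are functorially equivalent over $\FF$ if and only if every $\Aut(P)$-conjugacy class of commuting pairs in $\Aut(P)$ meets $E_1\times E_1$ and $E_2\times E_2$ in the same number of pairs.
\end{theorem}

\begin{corollary}\label{coro2}
For every prime $p$ and every $n\geq2$, there are $n$ principal $p$-blocks with elementary abelian defect groups which are functorially equivalent over $\FF$ and have pairwise non-isomorphic inertial quotients. In particular, their fusion systems are pairwise non-isomorphic.
\end{corollary}

By \cite[7.6]{Puig}, no two of these blocks are related by a stable equivalence of Morita type with endopermutation source. Thus the converse of Huang's corollary fails in both its Morita form and its stable form.

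Two questions are not settled here. We do not know whether Theorem \ref{main} has an analogue over $\O$ for odd $p$. Also, $X$ is a self-equivalence, so it does not decide whether derived equivalent blocks over $\O$ have isomorphic defect groups.

The proof of Theorem \ref{main} combines the twists of Seidel--Thomas \cite{ST} and Rouquier--Zimmermann \cite{RZ} with Dade's idea \cite{Dade} of describing a block extension through a homogeneous central unit. The condition in Theorem \ref{main2} is a version of Gassmann equivalence for pairs. A related phenomenon for stable homotopy types of classifying spaces appears in the work of Martino and Priddy \cite{MP}. Background material is gathered in \S\ref{s2}.

\section{Preliminaries}\label{s2}

Modules are finitely generated left modules, and $(kG,kH)$-bimodules are identified with $k(G\times H)$-modules.

\subsection{Support varieties}

The variety $\V_G$ is the maximal ideal spectrum of $H^*(G,k)$, or of its even part when $p$ is odd. The grading gives an action of $k^\times$ on $\V_G$. If $p=2$ and $E$ is elementary abelian, then $\V_E=k\otimes_{\mathbb{F}_2}E$ with the usual scalar action. For $U\in D^b(kG)$, let $\V_G(U)$ be the zero set of the positive-degree part of the annihilator of ${\rm Ext}^*_{kG}(U,U)$.

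We use the following facts, due to Quillen, Avrunin--Scott and others; see \cite[Chapter 5]{Benson}. They pass from modules to complexes because, modulo perfect complexes, every bounded complex is isomorphic to a module.

\begin{enumerate}[\rm (V1)]
\item $\V_{G,E}$ is closed and irreducible, of dimension the rank of $E$. We have $\V_{G,E}\subseteq\V_{G,E'}$ if and only if $E$ is conjugate to a subgroup of $E'$. The irreducible components of $\V_G$ are the $\V_{G,E}$ with $E$ maximal. Two points of $\V_E$ which lie in no $\V_{E'}$ with $E'<E$ have the same image in $\V_G$ if and only if they are $N_G(E)$-conjugate.
\item For $H\leq G$, the variety $\V_H(U)$ is the inverse image of $\V_G(U)$, and $\V_G(\Ind_H^GW)$ is the image of $\V_H(W)$. We have $\V_G(U)=\{0\}$ if and only if $U$ is perfect. In a distinguished triangle, the variety of each term lies in the union of the other two.
\end{enumerate}

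Here are two consequences.

\begin{enumerate}
\item[\rm (V3)] A $p$-permutation module $U$ has full support on $E$ if and only if its Brauer quotient $U(E)$ is non-zero, and $\V_G(U)$ is the union of the $\V_{G,E}$ for such $E$. Indeed, $U$ restricts to a permutation $kE$-module, which has full support exactly when it has a trivial summand.
\item[\rm (V4)] Let $Q\leq H$ be a $p$-subgroup and $\varphi:Q\to G$ an injective homomorphism. Let $M$ be a bimodule which is relatively projective for $\Delta\varphi=\{(\varphi(x),x)\mid x\in Q\}$. Then $\V_G(M\otimes_{kH}U)$ lies in the image of $\V_Q(U)$ under the map induced by $\varphi$. Indeed, $M$ is a summand of some $\Ind_{\Delta\varphi}^{G\times H}W$, and tensoring the latter with $U$ gives the module induced along $\varphi$ from $W\otimes_kU$.
\end{enumerate}

Let $b$ be the principal block idempotent of $\O G$. For $E\leq G$ elementary abelian, put
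$$U_E=b\,\Ind_E^G\O .$$
Its Brauer quotient at $E$ is ${\rm br}_E(b)\,k[N_G(E)/E]$. This is non-zero, since ${\rm br}_E(b)$ acts as the identity on the trivial module. Hence (V3) gives
\begin{equation}\label{test}
\V_G(\bar U_E)=\V_{G,E}.
\end{equation}

\subsection{Derived equivalences and varieties}\label{dv}

By a theorem of Linckelmann \cite{Lin}, the canonical map $H^*(G,k)\to HH^*(B_0(kG))$ is an isomorphism modulo nilpotent elements. A derived equivalence induces an isomorphism of graded Hochschild cohomology rings \cite{Ri91}, compatible with their actions on Ext algebras. So a derived equivalence $F:D^b(B_0(kH))\to D^b(B_0(kG))$ induces a $k^\times$-equivariant isomorphism $f:\V_H\to\V_G$ such that
\begin{equation}\label{supp}
\V_G(F(U))=f(\V_H(U))\qquad\mbox{for all }U.
\end{equation}

\begin{proposition}\label{diag}
Let $G$, $H$ and $P$ be as in Theorem \ref{known}, and let $u\in P$ be a fully centralised element of order $p$. Let $F$ be a derived equivalence between $B_0(kH)$ and $B_0(kG)$, given by a bounded complex of relatively $\Delta P$-projective bimodules. Let $\Phi$ be a derived equivalence between $B_0(kC_H(u))$ and $B_0(kC_G(u))$, given by a bounded complex of relatively $\Delta C_P(u)$-projective bimodules. Then $F$ is local at $u$, and $\Phi$ has the property required in Definition \ref{local}.
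\end{proposition}

\begin{proof}
The rings $H^*(G,k)$ and $H^*(H,k)$ coincide inside $H^*(P,k)$, so we may identify $\V_G$ with $\V_H$. By (V4), $\V_G(F(U))\subseteq\V_H(U)$. The inverse of $F$ is given by the dual complex, so equality holds. By (\ref{test}), $f(\V_{H,\langle u\rangle})=\V_{G,\langle u\rangle}$.

The two centralisers have the common Sylow subgroup $C_P(u)$ and induce the same fusion system on it. Hence $\Phi$ preserves varieties in the same way. Let $E$ and $U$ be as in Definition \ref{local}. After conjugating in $C_G(u)$, we may assume $E\leq C_P(u)$. By (V3), $F(U)$ has full support on $E$ if and only if $U(E)\neq0$. Likewise $\Phi(U(u))$ has full support on $E$ if and only if $U(u)(E)\neq 0$. Finally $U(u)(E)\cong U(E)$.
\end{proof}

\begin{remark}\label{rem}
{\rm The local equivalences in Theorem \ref{known}, for $Q=\langle u\rangle$, satisfy the hypothesis on $\Phi$. By the Mackey formula and Higman's criterion, their vertices lie in groups ${}^{(g,h)}\Delta P\cap(C_G(u)\times C_H(u))$ with $(u,u)\in{}^{(g,h)}\Delta P$. Such a group is conjugate in $C_G(u)\times C_H(u)$ to a subgroup of $\Delta C_P(u)$, because the two centralisers have the same fusion system.}
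\end{remark}

\subsection{Spherical twists}

The following is the degree zero case of the construction in \cite{ST}; see also \cite{RZ}. We include a proof because we need it over $\O$.

\begin{lemma}\label{twist}
Let $B$ be a block algebra over $\O$ and $Y$ a bounded complex of projective $B$-modules. Suppose that $\End_{D^b(\bar B)}(\bar Y)\cong k[x]/(x^2)$ and that $\Hom_{D^b(\bar B)}(\bar Y,\bar Y[i])=0$ for $i\neq0$. Then the cone $T$ of the evaluation map
$$Y\otimes_\O\Hom_B(Y,B)\to B$$
is a two-sided tilting complex.
\end{lemma}

\begin{proof}
The terms of $T$ are projective on both sides and $B$ is symmetric. So the $\O$-dual $T^*$ gives both a left and a right adjoint of $T\otimes_B-$. We must show that the unit $B\to T^*\otimes_BT$ and the counit $T\otimes_BT^*\to B$ are quasi-isomorphisms. By Nakayama's lemma, it suffices to show that $\Theta=\bar T\otimes_{\bar B}-$ is a self-equivalence of $D^b(\bar B)$.

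Let $\bar Y^\perp$ consist of the objects $U$ with $\Hom(\bar Y,U[i])=0$ for all $i$. Since $\Hom(U,\bar Y)$ is dual to $\Hom(\bar Y,U)$, there are also no maps from $\bar Y^\perp$ to shifts of $\bar Y$. It follows that $\{\bar Y\}\cup\bar Y^\perp$ is a spanning class.

On $\bar Y^\perp$ the functor $\Theta$ is isomorphic to the identity. The object $\Theta(\bar Y)$ is the cone of the split epimorphism $\bar Y\otimes_k\End(\bar Y)\to\bar Y$. The kernel is $\bar Y$, embedded by $y\mapsto y\otimes x-xy\otimes1$. Hence $\Theta(\bar Y)\cong\bar Y[1]$, and $\Theta(x)$ corresponds to $-x[1]$.

Thus $\Theta$ is bijective on all morphism spaces between shifts of objects of the spanning class. By \cite[Theorem 2.3]{Bridgeland} it is fully faithful. Its two adjoints agree and $D^b(\bar B)$ is indecomposable, so it is an equivalence by \cite[Theorem 3.3]{Bridgeland}.
\end{proof}

\subsection{The groups of Theorem \ref{main}}\label{groups}

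Let $p=2$, $N=\PSL_2(q^2)$ and $G=N\rtimes\langle\sigma\rangle$. Put
$$L=C_N(\sigma)=\PGL_2(q),\qquad C=C_G(\sigma)=L\times\langle\sigma\rangle .$$
The index $|G:C|=q(q^2+1)/2$ is odd. So a Sylow $2$-subgroup $D$ of $L$ is a Sylow subgroup of $N$, and $D\times\langle\sigma\rangle$ is one of $G$. The group $D$ is dihedral of order $4m$ with $m\geq2$. Let $\delta$ be the automorphism of $N$ induced by an element of $\PGL_2(q^2)\setminus N$.

We use the following part of Dickson's description of the subgroups of these groups; see \cite[II.8]{Huppert}. The two classes of Klein four subgroups of $D$ have representatives $V_1$ and $V_2$ with
$$N_L(V_1)\cong S_4,\qquad N_L(V_2)\cong D_8 .$$
They represent the two classes of Klein four subgroups of $N$, which are interchanged by $\delta$. For $i=1,2$ we have $C_N(V_i)=V_i$ and $N_N(V_i)\cong S_4$.

Put $E_i=V_i\times\langle\sigma\rangle=C_G(V_i)$. Since $\sigma$ centralises $V_1$ and $V_2$, these two groups are not conjugate in $G$. As $E_i\cap N=V_i$, the groups $E_1$ and $E_2$ represent the two classes of maximal elementary abelian $2$-subgroups of $G$, and also of $C$. Writing $\Aut_H(E)=N_H(E)/C_H(E)$, we have
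\begin{equation}\label{autom}
\Aut_G(E_1)\cong\Aut_G(E_2)\cong\Aut_C(E_1)\cong S_3,\qquad |\Aut_C(E_2)|=2 .
\end{equation}

The structure of $B=B_0(\O N)$ is known; see \cite{Erdmann}, and note that $q^2\equiv1\pmod 8$. Its irreducible characters are $1$, the Steinberg character ${\rm St}$, two characters $\xi_1,\xi_2$ of degree $(q^2+1)/2$, and $m-1$ characters $\chi_j$ of degree $q^2+1$. The automorphism $\delta$ interchanges $\xi_1$ and $\xi_2$ and fixes the others. The projective covers $P_1,P_2$ over $\O$ of the two non-trivial simple modules have characters
\begin{equation}\label{proj}
[P_i]=\xi_i+{\rm St}+\textstyle\sum_j\chi_j ,
\end{equation}
and $\bar P_1$ and $\bar P_2$ are uniserial.

\section{Extending a derived equivalence along a central unit}\label{s3}

A two-sided tilting complex $X_0$ of $B$-bimodules induces an automorphism of $Z(B)$. It sends $z$ to the element $z'$ for which left multiplication by $z'$ and right multiplication by $z$ agree in $\End_{D(B)}(X_0)$.

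We use the following result of Keller \cite{Keller}. Let $A$ and $A'$ be $\O$-algebras, free over $\O$. Let $S\in D(A)$ satisfy $\Hom_{D(A)}(S,S[i])=0$ for all $i<0$, and let $A'\to\End_{D(A)}(S)^{\rm op}$ be an algebra homomorphism. Then there is a complex of $(A,A')$-bimodules which is isomorphic to $S$ in $D(A)$, compatibly with the right action of $A'$. It is unique up to isomorphism in the derived category of $(A,A')$-bimodules. If $S$ is a tilting complex and the homomorphism is bijective, this complex is a two-sided tilting complex; see \cite{Ri91,Keller}.

\begin{proposition}\label{extend}
Let $B$ be an $\O$-algebra, free of finite rank over $\O$, and let $z\in Z(B)$. Let $A=B[w]/(w^2-z)$, with $w$ central. Let $X_0$ be a two-sided tilting complex of $B$-bimodules which induces the identity on $Z(B)$. Then there is a two-sided tilting complex $X$ of $A$-bimodules which induces the identity on $Z(A)$ and is isomorphic to $A\otimes_BX_0$ in the derived category of $(A,B)$-bimodules.
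\end{proposition}

\begin{proof}
Put $S=A\otimes_BX_0$. As a complex of left $A$-modules, $S$ is perfect, and it generates the category of perfect complexes because $X_0$ does so over $B$. Its restriction to $B$ is $X_0\oplus wX_0$, and $wX_0\cong X_0$. Hence
$$\Hom_{D(A)}(S,S[i])\cong\Hom_{D(B)}(X_0,X_0[i])\oplus\Hom_{D(B)}(X_0,wX_0[i]).$$
This vanishes for $i\neq0$, so $S$ is a tilting complex.

Let $\rho$ denote the right action of $B$ on $S$, and let $\lambda_a$ denote left multiplication by $a\in Z(A)$. For $i=0$ the formula reads
$$\End_{D(A)}(S)=\rho(B)\oplus\lambda_w\rho(B),$$
and both summands are free of rank one over $\rho(B)\cong B^{\rm op}$. The element $\lambda_w$ is central, and $\lambda_w^2=\lambda_z=\rho(z)$ by the hypothesis on $X_0$. So $\rho$ extends to an isomorphism $A\to\End_{D(A)}(S)^{\rm op}$ sending $w$ to $\lambda_w$.

The existence part of Keller's theorem, with $A'=A$, now gives $X$. The uniqueness part, with $A'=B$, gives $X\cong S$ as complexes of $(A,B)$-bimodules. The induced automorphism of $Z(A)=Z(B)\oplus Z(B)w$ fixes $Z(B)$ and $w$.
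\end{proof}

\section{Proofs of Theorem \ref{main} and Corollary \ref{coro1}}\label{s4}

We keep the notation of \S\ref{groups}. The first step is a self-equivalence of $B$ which agrees with $\delta$ on the stable category but is trivial on characters.

\begin{lemma}\label{base}
There is a two-sided tilting complex $X_0$ of $B$-bimodules which induces the identity on generalised characters and on $Z(B)$, and which satisfies
$$\V_N(\bar X_0\otimes_{\bar B}U)=\V_N({}_\delta U)$$
for every $\bar B$-module $U$.
\end{lemma}

\begin{proof}
By (\ref{proj}), $\dim\End(\bar P_i)=m+1$, and both $\Hom(\bar P_1,\bar P_2)$ and $\Hom(\bar P_2,\bar P_1)$ have dimension $m$. Since $\bar P_2$ is uniserial, there is a map $\bar d:\bar P_1\to\bar P_2$ whose image contains the image of every other such map. As $\bar P_1$ is projective, this gives
$$\Hom(\bar P_1,\bar P_2)=\bar d\circ\End(\bar P_1).$$
Lift $\bar d$ to $d:P_1\to P_2$, and let $Y$ be the complex $P_1\to P_2$ with differential $d$ and with $P_2$ in degree $0$.

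The displayed equality says that $\Hom(\bar Y,\bar Y[1])=0$. Since $\bar B$ is symmetric, the dual space $\Hom(\bar Y,\bar Y[-1])$ is zero too. Taking the Euler characteristic of the Hom complex gives
$$\dim\End(\bar Y)=2(m+1)-2m=2 .$$
The map $\bar d$ is neither zero nor an isomorphism, so $\bar Y$ is indecomposable in the homotopy category. Hence $\End(\bar Y)\cong k[x]/(x^2)$.

Let $T$ be the two-sided tilting complex of Lemma \ref{twist}. It acts on generalised characters by $\chi\mapsto\chi-\langle\chi,[Y]\rangle[Y]$, and $[Y]=\xi_2-\xi_1$ by (\ref{proj}). So $T$ interchanges $\xi_1$ and $\xi_2$ and fixes the other irreducible characters, exactly as $\delta$ does. Therefore
$$X_0=T\otimes_B{}_\delta B$$
fixes every character. The automorphism which it induces on $Z(B)$ preserves every central character, and so is the identity. Finally, the cone of the natural map $U\to\bar T\otimes_{\bar B}U$ is perfect, which gives the assertion on varieties.
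\end{proof}

The second step is the local obstruction.

\begin{lemma}\label{obstruction}
Every $k^\times$-equivariant automorphism of $\V_C$ stabilises each of the two irreducible components $\V_{C,E_1}$ and $\V_{C,E_2}$.
\end{lemma}

\begin{proof}
Let $\omega\in k^\times$ have order $3$. We show that $\omega$ fixes a non-zero point of $\V_{C,E_1}$, but no non-zero point of $\V_{C,E_2}$.

An element of order $3$ in $N_L(V_1)$ has an eigenvector $x\in\V_{V_1}$ with eigenvalue $\omega$. The image of $x$ in $\V_{C,E_1}$ is non-zero and is fixed by $\omega$.

Now suppose that $0\neq x\in\V_{E_2}$, and that $x$ and $\omega x$ have the same image in $\V_C$. Let $Q\leq E_2$ be minimal with $x\in\V_Q$. By (V1), some $g\in N_C(Q)$ satisfies $gx=\omega x$. Then $g$ induces on $Q\langle\sigma\rangle$ an automorphism which fixes $\sigma$ and has order divisible by $3$. A group of order at most $4$ has no such automorphism, so $Q\langle\sigma\rangle=E_2$. This contradicts (\ref{autom}).
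\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $|G:N|=2$, the principal blocks of $\O N$ and $\O G$ have the same block idempotent $b$. So $A=B_0(\O G)$ equals $B\oplus B\sigma$.

Let $w\in B\sigma$ be the product of $b$ with the class sum of $\sigma$. It acts on the trivial module as the odd integer $|G:C|$, so it is a unit of the local ring $Z(A)$. Hence $B\sigma=Bw$, and $A=B[w]/(w^2-z)$ with $z=w^2\in Z(B)$.

Apply Proposition \ref{extend} to the complex $X_0$ of Lemma \ref{base}, and let $X$ be the result. For $U\in D^b(B)$ we have
\begin{equation}\label{ind}
X\otimes^{\mathbf L}_A\Ind_N^GU\cong\Ind_N^G(X_0\otimes^{\mathbf L}_BU).
\end{equation}

(a). The complex $X$ induces the identity on $Z(A)$. It therefore sends each irreducible character $\psi$ of $A$ to $\pm\psi$. Choose an irreducible character $\chi$ of $B$ below $\psi$. By (\ref{ind}) and Lemma \ref{base}, $X$ fixes the character $\Ind_N^G\chi$, in which $\psi$ occurs. So the sign is $+$.

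(b). Let $t\in G$ be an involution and put $U=U_{\langle t\rangle}$. The restriction of $U$ to $\langle t\rangle$ is a permutation module, so the value of its character at $t$ is $\dim\bar U(t)$, which is non-zero. By (a), the virtual character of $X\otimes_A^{\mathbf L}U$ is also non-zero at $t$. Hence this complex is not perfect over $\O\langle t\rangle$, and its reduction $F(\bar U)$ is not perfect over $k\langle t\rangle$. By (V2), (\ref{test}) and (\ref{supp}),
$$\V_{G,\langle t\rangle}\subseteq\V_G(F(\bar U))=f(\V_{G,\langle t\rangle}).$$
Both sides are irreducible of dimension one, so they are equal.

Next put $W_i=b\,\Ind_{V_i}^N\O$. Then $U_{V_i}=\Ind_N^GW_i$ and ${}_\delta W_1\cong W_2$. By (\ref{ind}), Lemma \ref{base} and (V2), we get $\V_G(F(\bar U_{V_1}))=\V_G(\bar U_{V_2})$. This says that
$$f(\V_{G,V_1})=\V_{G,V_2}.$$
Now $\V_{G,V_1}\subseteq\V_{G,E_1}$. On the other hand $\V_{G,V_2}\not\subseteq\V_{G,E_1}$, because a conjugate of $V_2$ inside $E_1$ would equal $E_1\cap N=V_1$. So $f$ does not stabilise $\V_{G,E_1}$. It therefore interchanges the two components $\V_{G,E_1}$ and $\V_{G,E_2}$.

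(c). Suppose that $F$ is local at $\sigma$, with $u$ and $\Phi$ as in Definition \ref{local}. By (b) and (V1), $u$ is conjugate to $\sigma$, and we may assume $u=\sigma$. Then $\Phi$ is a self-equivalence of $D^b(B_0(kC))$.

Put $U=\bar U_{E_1}$. By Brauer's third main theorem, $U(\sigma)$ belongs to $B_0(kC)$. We have $U(\sigma)(E_1)\cong U(E_1)\neq0$, so $\V_C(U(\sigma))$ contains $\V_{C,E_1}$ by (V3). By Lemma \ref{obstruction} and (\ref{supp}), so does $\V_C(\Phi(U(\sigma)))$. Thus $\Phi(U(\sigma))$ has full support on $E_1$.

However, $\V_G(F(U))=f(\V_{G,E_1})=\V_{G,E_2}$ by (b). So $F(U)$ does not have full support on $E_1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro1}]
(a). We first count the conjugates of $\sigma$ in $E_1$ and $E_2$. The subgroup of order $3$ in $\Aut_G(E_i)$ acts non-trivially on $V_i$. So it fixes exactly one element $s_i$ of $E_i\setminus V_i$ and permutes the other three transitively.

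Let $t={}^g\sigma\in E_i$. Then ${}^{g^{-1}}E_i$ lies in $C$. It is $C$-conjugate to $E_i$, since $E_1$ and $E_2$ are not conjugate in $G$. Hence $|\Aut_{C_G(t)}(E_i)|=|\Aut_C(E_i)|$. This number is divisible by $3$ exactly when $t=s_i$. By (\ref{autom}), $t=s_i$ if and only if $i=1$. Consequently $E_1$ contains exactly one conjugate of $\sigma$, and $E_2$ contains exactly three.

Let $R\leq E_2$ be generated by two distinct conjugates of $\sigma$. These are the only elements of $R$ outside $N$. Suppose that $f(\V_{G,R})=\V_{G,R'}$. Then $R'$ has rank $2$. By Theorem \ref{main} (b) and (V1), we may assume $R'\leq E_1$, and an involution has a conjugate in $R'$ if and only if it has one in $R$. So $R'$ has two elements outside $N$, and both are conjugate to $\sigma$. This is impossible in $E_1$.

(b). Suppose that $\bar X$ is isomorphic to such a complex, and put $U=\bar U_R$. For each $2$-subgroup $Q$ of $G$, (V3) shows that $\V_Q(U)$ is a union of varieties $\V_{Q,E}$ with $E$ of rank at most $2$. By (V4), $f(\V_{G,R})=\V_G(F(U))$ lies in a finite union of varieties $\V_{G,E}$ with $E$ of rank at most $2$. It is irreducible of dimension $2$, so it equals one of them. This contradicts (a).
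\end{proof}

\section{Proofs of Theorem \ref{main2} and Corollary \ref{coro2}}\label{s5}

Put $\Gamma=\Aut(P)$. For a $p'$-subgroup $E_i$ of $\Gamma$, put $G_i=P\rtimes E_i$ and $\Omega_i=\Gamma/E_i$. The algebra $kG_i$ is a single block, because $E_i$ acts faithfully on $P$.

Let $\FF T^\Delta(G_1,G_2)$ be the split Grothendieck group, with coefficients in $\FF$, of $p$-permutation $(kG_1,kG_2)$-bimodules with twisted diagonal vertices. Tensor product makes these the morphism spaces of a category. By \cite[Lemma 10.2]{BY}, $kG_1$ and $kG_2$ are functorially equivalent over $\FF$ if and only if $G_1$ and $G_2$ are isomorphic in this category.

We compare it with a smaller category. Let $\K(E_1,E_2)$ be the Grothendieck group, with coefficients in $\FF$, of $(kE_1,kE_2)$-bimodules $W=\bigoplus_{\gamma\in\Gamma}W_\gamma$ graded so that $e_1W_\gamma e_2=W_{e_1\gamma e_2}$. Composition is given by $\otimes_{kE_2}$, and the identity of $E_i$ is the class of $kE_i$. This defines a category $\K$.

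An indecomposable graded bimodule is supported on one double coset $E_1\gamma E_2$. It is determined by $W_\gamma$, which is an arbitrary simple module for the $p'$-group
$$S_\gamma=\{(e_1,e_2)\in E_1\times E_2\mid e_1\gamma=\gamma e_2\}.$$

\begin{lemma}\label{compare}
The blocks $kG_1$ and $kG_2$ are functorially equivalent over $\FF$ if and only if $E_1$ and $E_2$ are isomorphic in $\K$.
\end{lemma}

\begin{proof}
For a graded bimodule $W$, make $M(W)=kP\otimes_kW$ into a $(kG_1,kG_2)$-bimodule by
$$xe_1\cdot(y\otimes w)=x\,e_1(y)\otimes e_1w,\qquad (y\otimes w)\cdot xe_2=y\,\gamma(x)\otimes we_2,$$
where $x,y\in P$, $e_i\in E_i$ and $w\in W_\gamma$. On restriction to $P\times P$, it is a sum of permutation modules $k[(P\times P)/\Delta\gamma]$. So it defines an element of $\FF T^\Delta(G_1,G_2)$.

We have $M(kE_i)\cong kG_i$. There is also an isomorphism
$$M(W)\otimes_{kG_2}M(W')\cong M(W\otimes_{kE_2}W'),$$
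given by $(y\otimes w)\otimes(y'\otimes w')\mapsto y\gamma(y')\otimes w\otimes w'$ for $w\in W_\gamma$. Thus $M$ is a functor, which proves the ``if'' part.

For the converse, consider the indecomposable bimodules whose vertices have order less than $|P|$. By the Mackey formula they span an ideal of the category. It suffices to show that $M$ is fully faithful modulo this ideal.

The twisted diagonal subgroups of $G_1\times G_2$ of order $|P|$ are the $\Delta\gamma$ with $\gamma\in\Gamma$. Since $P$ is abelian, their conjugacy classes correspond to the double cosets $E_1\gamma E_2$, and
$$N_{G_1\times G_2}(\Delta\gamma)/\Delta\gamma\cong P\rtimes S_\gamma .$$
Let $W$ be indecomposable and supported on $E_1\gamma E_2$. Every indecomposable summand of $M(W)$ has vertex $\Delta\gamma$. The Brauer quotient of $M(W)$ at $\Delta\gamma$ is $kP\otimes_kW_\gamma$, which is the projective cover of $W_\gamma$ over $k(P\rtimes S_\gamma)$.

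By \cite[Theorem 3.2]{Broue}, the Brauer quotient identifies indecomposable $p$-permutation modules with a given vertex with indecomposable projective modules of the normaliser quotient. So $W\mapsto M(W)$ is a bijection from the indecomposable graded bimodules to the indecomposable $p$-permutation bimodules with twisted diagonal vertex of order $|P|$. This proves the claim.
\end{proof}

The next lemma is Lusztig's description of convolution algebras of equivariant vector bundles \cite[\S2]{Lusztig}, adapted to our setting.

\begin{lemma}\label{bundles}
There are isomorphisms, compatible with composition,
$$\K(E_1,E_2)\cong\bigoplus_g\Hom_{\FF C_\Gamma(g)}(\FF\Omega_2^g,\FF\Omega_1^g),$$
where $g$ runs over representatives of the conjugacy classes of $\Gamma$, and $\Omega_i^g$ is the set of fixed points of $g$.
\end{lemma}

\begin{proof}
A graded bimodule $W$ is the same as a $\Gamma$-equivariant $k$-vector bundle on $\Omega_1\times\Omega_2$ with fibre $W_\gamma$ at $(E_1,\gamma E_2)$. In these terms, composition is the convolution whose fibre at $(x,z)$ is $\bigoplus_yW_{x,y}\otimes_kW'_{y,z}$.

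For $g\in\Gamma$, let $W(g)$ be the matrix indexed by $\Omega_1^g\times\Omega_2^g$ whose $(x,y)$-entry is the value at $g$ of the Brauer character of $W_{x,y}$. All point stabilisers are $p'$-groups, so their irreducible Brauer characters form a basis of their class functions. Hence $W\mapsto(W(g))_g$ induces a linear isomorphism as stated.

In a convolution, the points $y$ which are not fixed by $g$ contribute nothing to the character value at $g$. So convolution corresponds to matrix multiplication.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
By Lemmas \ref{compare} and \ref{bundles}, the blocks are functorially equivalent if and only if $\FF\Omega_1^g\cong\FF\Omega_2^g$ as $\FF C_\Gamma(g)$-modules for all $g\in\Gamma$. Comparing characters, this means that
$$|\Omega_1^{\langle g,h\rangle}|=|\Omega_2^{\langle g,h\rangle}|$$
for all commuting pairs $(g,h)$ in $\Gamma$.

Let $n_i(g,h)$ be the number of conjugates of $(g,h)$ in $E_i\times E_i$. Then
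$$|\Omega_i^{\langle g,h\rangle}|=|C_\Gamma(\langle g,h\rangle)|\,n_i(g,h)/|E_i| .$$
Equality of the fixed point numbers implies $|E_1|=|E_2|$, by taking $g=h=1$. Equality of the numbers $n_i$ also implies it, by summing over the classes of pairs $(g,1)$. So the two conditions are equivalent.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro2}]
Choose a prime $\ell>2n$ different from $p$. For $0\leq i<n$, let
$$E_i=\mathbb{F}_\ell^{2n}\rtimes\langle x_i\rangle,$$
where $x_i$ is a unipotent matrix with two Jordan blocks, of sizes $n+i$ and $n-i$. Both sizes are less than $\ell$. So $x_i$ has order $\ell$, and $1+x_i+\dots+x_i^{\ell-1}=(x_i-1)^{\ell-1}=0$. Hence $E_i$ has order $\ell^{2n+1}$ and exponent $\ell$. Its nilpotency class is $n+i$, so the groups $E_i$ are pairwise non-isomorphic.

The element $x_i$ fixes exactly $\ell^2$ irreducible characters of $\mathbb{F}_\ell^{2n}$. Therefore $E_i$ has
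$$c=\ell^3+(\ell^{2n}-\ell^2)/\ell$$
irreducible characters, and $c\,\ell^{2n+1}$ commuting pairs. Neither number depends on $i$.

Let $P$ be elementary abelian of rank $\ell^{2n+1}$, and embed each $E_i$ in $\Aut(P)$ by its regular representation over $\mathbb{F}_p$. A commuting pair in $E_i$ is a homomorphism $\theta:C_\ell\times C_\ell\to E_i$. The resulting representation of $C_\ell\times C_\ell$ on $P$ is a multiple of the regular representation of the quotient by $\ker\theta$. So the $\Aut(P)$-class of the pair depends only on $\ker\theta$, and not on $i$.

There is one homomorphism whose kernel is the whole group. For each of the $\ell+1$ subgroups of order $\ell$, there are $\ell^{2n+1}-1$ homomorphisms with that kernel. All other homomorphisms are injective, and their number is determined by the total $c\,\ell^{2n+1}$. None of these counts depends on $i$.

By Theorem \ref{main2}, the principal blocks $k(P\rtimes E_i)$ are functorially equivalent over $\FF$. The inertial quotient of $k(P\rtimes E_i)$ is $E_i$, which is also the automorphism group of $P$ in its fusion system. The corollary follows.
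\end{proof}

\begin{thebibliography}{99}
\bibitem{Benson} D. J. Benson, Representations and Cohomology II, Cambridge University Press, 1991.
\bibitem{Biland} E. Biland, Brauer-friendly modules and slash functors, arXiv:1307.3924.
\bibitem{BBY} R. Boltje, S. Bouc, D. Y{\i}lmaz, Functorial equivalence classes of $2$-blocks of tame representation type, arXiv:2509.14682.
\bibitem{BY} S. Bouc, D. Y{\i}lmaz, Diagonal $p$-permutation functors, semisimplicity, and functorial equivalence of blocks, Adv. Math. 411 (2022), 108799.
\bibitem{Bridgeland} T. Bridgeland, Equivalences of triangulated categories and Fourier--Mukai transforms, Bull. London Math. Soc. 31 (1999), 25--34.
\bibitem{Broue} M. Brou\'e, On Scott modules and $p$-permutation modules: an approach through the Brauer morphism, Proc. Amer. Math. Soc. 93 (1985), 401--408.
\bibitem{Dade} E. C. Dade, Block extensions, Illinois J. Math. 17 (1973), 198--272.
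\bibitem{Erdmann} K. Erdmann, Principal blocks of groups with dihedral Sylow $2$-subgroups, Comm. Algebra 5 (1977), 665--694.
\bibitem{Huang} X. Huang, Stable equivalences with endopermutation source, slash functors, and functorial equivalences, arXiv preprint, 2023.
\bibitem{Huppert} B. Huppert, Endliche Gruppen I, Springer, 1967.
\bibitem{Keller} B. Keller, Bimodule complexes via strong homotopy actions, Algebr. Represent. Theory 3 (2000), 357--376.
\bibitem{Lin} M. Linckelmann, Hochschild and block cohomology varieties are isomorphic, J. London Math. Soc. 81 (2010), 389--411.
\bibitem{Lusztig} G. Lusztig, Leading coefficients of character values of Hecke algebras, Proc. Sympos. Pure Math. 47, Part 2 (1987), 235--262.
\bibitem{MP} J. Martino, S. Priddy, Stable homotopy classification of $BG^\wedge_p$, Topology 34 (1995), 633--649.
\bibitem{Puig} L. Puig, On the Local Structure of Morita and Rickard Equivalences between Brauer Blocks, Birkh\"auser, 1999.
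\bibitem{Ri91} J. Rickard, Derived equivalences as derived functors, J. London Math. Soc. 43 (1991), 37--48.
\bibitem{Ri96} J. Rickard, Splendid equivalences: derived categories and permutation modules, Proc. London Math. Soc. 72 (1996), 331--358.
\bibitem{RZ} R. Rouquier, A. Zimmermann, Picard groups for derived module categories, Proc. London Math. Soc. 87 (2003), 197--225.
\bibitem{ST} P. Seidel, R. Thomas, Braid group actions on derived categories of coherent sheaves, Duke Math. J. 108 (2001), 37--108.
\bibitem{Yilmaz} D. Y{\i}lmaz, A note on blocks of finite groups with TI Sylow $p$-subgroups, arXiv:2401.08580.
\end{thebibliography}

\end{document}
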